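\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mbf}{\mathbf}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sres}{\mathrm{sres}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The (cyclic) enhanced nilpotent cone via a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellamy and Boos showed that partitions parametrize the indecomposable
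nilpotent representations of the framed cyclic quiver that have dimension one
at the framing vertex. We give a one-page proof, valid over any field. It is
the usual inductive construction of a Jordan basis, with the framing vector
carried along. No classification result is assumed, not even the Jordan normal
form.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A point of the enhanced nilpotent cone consists of a nilpotent operator $X$ on
a finite-dimensional space $V$ and a vector $v\in V$. Achar--Henderson
\cite{AH} and Travkin \cite{Tr} classified these pairs by bipartitions. In the
cyclic version, $V$ is graded by $\Z_\ell=\Z/\ell\Z$, the operator has degree
one and the vector has degree zero. Here the orbits were classified by Johnson
\cite{Joh}, extending the work of Kempken \cite{Ke} on the case $v=0$.

Such a triple $(V,X,v)$ is a representation of the framed cyclic quiver
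$\Q_\infty(\ell)$. Bellamy--Boos \cite{BB} determined the indecomposable ones,
and thereby obtained a different labelling of the orbits. The purpose of this
article is to give a simpler proof of their theorem.

\subsection{The parametrization by partitions}

Let $\A_\infty(\ell,x)$ be the path algebra of $\Q_\infty(\ell)$ modulo the
$x$-th power of the cycle at the vertex $0$. Frobenius circle diagrams and the
weight $\wt_\ell$ are recalled in section \ref{sec:comb}. Over the complex
numbers, the following is \cite[Theorem 1.2]{BB}.

\begin{theorem}\label{thm:main}
Let $\ell,x\ge1$, and let the ground field be arbitrary.
\begin{enumerate}
\item The following three sets are in canonical bijection:
\begin{itemize}
\item partitions $\lambda$;
\item Frobenius circle diagrams $C$ of type $\ell$;
\item indecomposable nilpotent representations $M$ of $\Q_\infty(\ell)$ with
$\dim M_\infty=1$, up to isomorphism.
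\end{itemize}
\item Under these bijections, the indecomposable representations of
$\A_\infty(\ell,x)$ with $\dim M_\infty=1$ correspond exactly to the partitions
with $\wt_\ell(\lambda)\le x$, and to the diagrams with $\wt_\ell(C)\le x$.
\end{enumerate}
\end{theorem}

The labelling of orbits follows. Write $\Pa$ for the set of partitions; the
residues $\res_\ell$ and $\sres_\ell$ are defined in section \ref{sec:orbits}.

\begin{corollary}\label{cor:orbits}
If $V$ has dimension vector $\mbf d$, then the orbits of $\prod_i\GL(V_i)$ in
the enhanced cyclic nilpotent cone are labelled by the pairs
$(\lambda;\nu)\in\Pa\times\Pa^\ell$ with
$\res_\ell(\lambda)+\sres_\ell(\nu)=\mbf d$.
\end{corollary}

\subsection{Earlier approaches}

For $\ell=1$, the proof in \cite[Lemma 4.5]{BB} starts from the normal form of
\cite[Proposition 2.3]{AH}. Summands are split off by changes of basis in four
cases, and indecomposability is deduced from a result on the centralizer of
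$X$ \cite[Corollary 2.9]{AH}. For $\ell>1$, Kempken's theorem and covering
theory are added, and the reader is asked to repeat the argument.
Dobrovolska--Ginzburg--Travkin \cite[Lemma 11.2.1, Remark 11.2.3]{DGT} reach
the same parametrization starting from \cite{Tr}, where the orbits are found
by listing the subspaces stable under the centralizer algebra and applying a
density argument.

The case $\ell=1$ also has an older form in the theory of abelian groups.
There, elements are classified by Pr\"ufer's height sequences; see Kaplansky
\cite[Section 18]{Kap}, and \cite[Section 2.1]{KS} or \cite[Section 4]{EZ} for
the indecomposable objects. The shortest argument of this kind known to us is
that of Dutta--Prasad \cite[Sections 3--5]{DP}. They start from a decomposition
into cyclic modules, order the pointed cyclic modules by homomorphisms, attach
an order ideal to $v$, and remove the non-maximal coordinates of $v$ by
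automorphisms.

All of these proofs have to produce automorphisms of $(V,X)$ that move $v$
into position. We omit this stage entirely. In the well-known proof of the
Jordan normal form associated with Filippov \cite{Fil}, a Jordan basis of $XV$
is extended to one of $V$ by choosing preimages and kernel vectors. We apply
this induction to
\[
(XV,v)\quad\text{if }v\in XV,\qquad\qquad (XV,Xv)\quad\text{if }v\notin XV,
\]
and observe that at most one of those free choices is needed to put $v$ in its
final form. The Frobenius inequalities persist at each step, and all $\ell$
are treated at once.

This observation, which is the proof of Proposition \ref{prop:exist}, is our
contribution; we have not found it in the literature. The extension step
(Lemma \ref{lem:lift}) and the height invariant (Lemma \ref{lem:unique}) are
classical. Transporting the vector between $V$ and a smaller space is also the
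idea behind the enhanced quiver varieties of Achar--Henderson--Jones
\cite{AHJ}, where the classification of orbits is an input.

\subsection{Outline of the article}

Sections two and three fix notation and recall the extension step. Theorem
\ref{thm:main} is proved in sections \ref{sec:bases} and \ref{sec:indec}, and
Corollary \ref{cor:orbits} in section \ref{sec:orbits}. The representation
type of $\A_\infty(\ell,x)$, which is also studied in \cite{BB}, plays no role
here.

\section{Theoretical background}

All vector spaces are finite-dimensional over a fixed field.

\subsection{Quiver representations}

The quiver $\Q_\infty(\ell)$ has vertex set $\Z_\ell\sqcup\{\infty\}$, an arrow
$i\to i+1$ for each $i\in\Z_\ell$, and an arrow $\infty\to0$. Let $M$ be a
representation with $\dim M_\infty=1$. Once a basis vector of $M_\infty$ is
chosen, $M$ becomes a triple
\[
(V,X,v),\qquad V=\bigoplus_{i\in\Z_\ell}V_i,\qquad XV_i\subseteq V_{i+1},
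\qquad v\in V_0 .
\]
An isomorphism of representations can be rescaled to match the chosen vectors
at $\infty$, so isomorphism classes of representations and of triples are the
same. In a direct sum decomposition only one summand is non-zero at $\infty$.
Hence $M$ is decomposable if and only if $V=V'\oplus V''$ for graded
$X$-stable subspaces with $v\in V'$ and $V''\ne0$.

We call $M$ \emph{nilpotent} if $X$ is nilpotent. It is a representation of
$\A_\infty(\ell,x)$ if and only if $X^{\ell x}V_0=0$. This condition implies
nilpotency, since some power of $X$ maps any given $V_i$ into $V_0$. From now
on $X$ is nilpotent.

\subsection{Jordan bases}

A \emph{chain} is a sequence $u,Xu,\dots,X^{N-1}u$ of $N\ge1$ non-zero
homogeneous vectors with $X^Nu=0$. A \emph{Jordan basis} is a basis which is a
disjoint union of chains. For a vector $s$ of such a basis, let $a(s)$ and
$b(s)$ be the numbers of vectors \emph{after} and \emph{before} $s$ in its
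chain. Then
\begin{equation}\label{eq:image}
X^mV \text{ is spanned by the basis vectors $s$ with } b(s)\ge m .
\end{equation}
Note that $XV$ and $\ker X$ are graded subspaces, and that every vector of
$XV\cap V_i$ has a preimage in $V_{i-1}$.

\begin{lemma}\label{lem:lift}
Given a Jordan basis of $XV$, lengthen each chain by an arbitrary homogeneous
preimage of its first vector. The result can be completed to a Jordan basis of
$V$ by adding one-vector chains. Any prescribed homogeneous
$z\in\ker X\smallsetminus XV$ may be taken as one of them.
\end{lemma}

\begin{proof}
The non-final vectors of the lengthened chains are mapped by $X$ bijectively
onto the basis of $XV$, so they form a basis of a complement to $\ker X$. The
final vectors are linearly independent and lie in $\ker X\cap XV$. Extend
them, together with $z$ if it is prescribed, to a homogeneous basis of
$\ker X$.
\end{proof}

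\section{Combinatorial objects}\label{sec:comb}

\subsection{Frobenius partitions}

A \emph{Frobenius partition} is a pair of integer sequences
\[
(\mbf a;\mbf b)=(a_1>\dots>a_k\ge0\ ;\ b_1>\dots>b_k\ge0),\qquad k\ge0 .
\]
Cutting a Young diagram into its diagonal hooks identifies partitions with
Frobenius partitions: $a_i=\lambda_i-i$ is the arm and $b_i=\lambda^t_i-i$ the
leg of the $i$-th hook. In particular $|\lambda|=\sum_i(a_i+b_i+1)$. The
\emph{weight} $\wt_\ell(\lambda)$ is the number of multiples of $\ell$ in the
interval $[-b_1,a_1]$, with $\wt_\ell(\emptyset)=0$.

\subsection{Circle diagrams}\label{sec:circle}

A \emph{circle diagram} of type $\ell$ is a finite disjoint union of oriented
paths, called \emph{circles}, in which each vertex has a \emph{position} in
$\Z_\ell$ and each arrow raises the position by one. In a \emph{Frobenius
circle diagram}, the $i$-th circle has one marked vertex $s_i$, in position
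$0$, followed by $a_i$ vertices and preceded by $b_i$ vertices, and
$(\mbf a;\mbf b)$ is a Frobenius partition for a suitable numbering of the
circles. The \emph{weight} of the diagram is the number of vertices in
position $0$ on its longest circle, or zero if it is empty.

Diagrams are taken up to isomorphism, and a marked circle is determined by
$(a_i,b_i)$. So there is exactly one Frobenius circle diagram $C_\lambda$ for
each partition $\lambda$, and $\wt_\ell(C_\lambda)=\wt_\ell(\lambda)$.

Define $M_\lambda=(V,X,v)$ as follows. The vertices of $C_\lambda$ are a basis
of $V$, graded by position. The operator $X$ follows the arrows and kills the
last vertex of each circle, and $v=s_1+\dots+s_k$. Thus $M_\emptyset$ is the
simple representation at $\infty$.

\begin{example}\label{ex:431}
For $\lambda=(4,3,1)$ we have $(\mbf a;\mbf b)=(3,1;2,0)$, and $C_\lambda$ is
\[
\begin{array}{ccccccc}
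s_1&\to&\bullet&\to&\bullet&\to&\bullet\\
\uparrow\\
\bullet&&s_2&\to&\bullet\\
\uparrow\\
\bullet
\end{array}
\]
The position of a vertex is the content (column minus row) of its box, modulo
$\ell$.
\end{example}

Our hooks are oriented as in \cite[Section 3.4]{BB}. Exchanging arms and legs,
as in \cite[Section 3.1]{BB}, transposes $\lambda$ and does not change its
weight.

\section{The enhanced cyclic nilpotent cone}

\subsection{Frobenius bases}\label{sec:bases}

In this subsection the homogeneous vector $v$ may have any degree.

\begin{definition}
Let $(\mbf a;\mbf b)$ be a Frobenius partition. A \emph{Frobenius basis} of
\emph{type} $(\mbf a;\mbf b)$ for $(V,v)$ is a Jordan basis of $V$ containing
vectors $s_1,\dots,s_k$ with
\[
v=s_1+\dots+s_k,\qquad a(s_i)=a_i,\qquad b(s_i)=b_i .
\]
\end{definition}

The $s_i$ necessarily have the same degree as $v$. They lie in different
chains, because the numbers $a_i+b_i$ are distinct. We call these chains
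\emph{marked}.

\begin{proposition}\label{prop:exist}
Every pair $(V,v)$ has a Frobenius basis.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. For $V=0$, take the empty basis. Otherwise
$XV\neq V$.

Suppose that $v\in XV$. Take a Frobenius basis for $(XV,v)$ and extend it by
Lemma \ref{lem:lift}. Each $a_i$ is unchanged and each $b_i$ increases by one,
so this is a Frobenius basis for $(V,v)$.

Suppose that $v\notin XV$. Take a Frobenius basis for $(XV,Xv)$, say of type
$(\mbf a;\mbf b)$ with $Xv=t_1+\dots+t_k$, and lengthen its chains as in Lemma
\ref{lem:lift}. Let $s_i$ be the vector immediately before $t_i$. It has the
same degree as $v$, and $a(s_i)=a_i+1$, $b(s_i)=b_i$. The difference
\[
z=v-(s_1+\dots+s_k)
\]
lies in $\ker X$ and in the same homogeneous component as $v$.
\begin{itemize}
\item If some $b_i$ is zero, then $s_i$ is one of the arbitrarily chosen
preimages. Choose $s_i+z$ instead, and complete the basis by Lemma
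\ref{lem:lift}. We obtain a Frobenius basis of type
$(a_1+1,\dots,a_k+1;\,b_1,\dots,b_k)$.
\item If no $b_i$ is zero (this includes $k=0$), then every $s_i$ lies in
$XV$, so $z\notin XV$. Complete the basis by Lemma \ref{lem:lift}, with
$s_{k+1}=z$ as a one-vector chain. We obtain a Frobenius basis of type
$(a_1+1,\dots,a_k+1,0;\,b_1,\dots,b_k,0)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:unique}
The type of a Frobenius basis depends only on the isomorphism class of
$(V,X,v)$. Namely, for each $j\ge0$ with $X^jv\ne0$, put
\[
\beta(j)=\max\{m\mid X^jv\in X^{j+m}V\}.
\]
Then $b_1>\dots>b_k$ are the values of $\beta$, and $a_i$ is the largest $j$
with $\beta(j)=b_i$.
\end{lemma}

\begin{proof}
The vector $X^jv$ is the sum of the distinct basis vectors $X^js_i$ with
$a_i\ge j$, and $b(X^js_i)=j+b_i$. By \eqref{eq:image},
$\beta(j)=\min\{b_i\mid a_i\ge j\}$. This equals $b_i$ exactly when
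$a_{i+1}<j\le a_i$, where $a_{k+1}=-1$.
\end{proof}

\subsection{The indecomposable representations}\label{sec:indec}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1). In view of section \ref{sec:circle}, we must show that the
$M_\lambda$ list the indecomposables without repetition. The defining basis of
$M_\lambda$ is a Frobenius basis of type $\lambda$, so the $M_\lambda$ are
pairwise non-isomorphic by Lemma \ref{lem:unique}.

By Proposition \ref{prop:exist}, any $M=(V,X,v)$ has a Frobenius basis, say of
type $\lambda$. Then
\begin{equation}\label{eq:split}
M\simeq M_\lambda\oplus U,
\end{equation}
where $U$ is spanned by the unmarked chains and $U_\infty=0$. If $M$ is
indecomposable, then $M\simeq M_\lambda$.

Conversely, let $M_\lambda=(V,X,v)$, and suppose that $V=V'\oplus V''$ with
graded $X$-stable summands and $v\in V'$. The union of Frobenius bases for
$(V',v)$ and $(V'',0)$ is a Frobenius basis for $(V,v)$. It has type $\lambda$
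by Lemma \ref{lem:unique}. Its marked chains lie in $V'$ and contain
$|\lambda|=\dim V$ vectors, so $V''=0$. Thus $M_\lambda$ is indecomposable.

Part (2). In $M_\lambda$, the operator $X^\ell$ sends each vertex in position
$0$ to the next such vertex of its circle, or to zero if there is none. Hence
$X^{\ell x}V_0=0$ if and only if every circle has at most $x$ vertices in
position $0$. On the $i$-th circle these vertices correspond to the multiples
of $\ell$ in $[-b_i,a_i]\subseteq[-b_1,a_1]$. The condition is therefore
$\wt_\ell(\lambda)\le x$.
\end{proof}

The bijection involves no choices: Lemma \ref{lem:unique} computes $\lambda$
directly from $M$.

\begin{example}
In Example \ref{ex:431}, $\beta$ takes the values $0,0,2,2$ at $j=0,1,2,3$.
The induction builds Frobenius bases of $X^6V=0,X^5V,\dots,V$, of types
\[
\emptyset,\quad(0;0),\quad(1;0),\quad(1;1),\quad(1;2),\quad(2,0;2,0),
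\quad(3,1;2,0).
\]
\end{example}

\subsection{A combinatorial parametrization}\label{sec:orbits}

Let $\varepsilon_i$, for $i\in\Z_\ell$, be the coordinate dimension vectors.
For $\lambda\in\Pa$ and $\nu=(\nu^{(i)})_{i\in\Z_\ell}\in\Pa^\ell$, put
\[
\res_\ell(\lambda)=\sum_{(r,c)\in\lambda}\varepsilon_{c-r},\qquad
\sres_\ell(\nu)=\sum_{i\in\Z_\ell}\ \sum_{(r,c)\in\nu^{(i)}}
\varepsilon_{i+c-1},
\]
where $(r,c)$ is the box in row $r$ and column $c$.

\begin{proof}[Proof of Corollary \ref{cor:orbits}]
The orbits are the isomorphism classes of triples of dimension vector
$\mbf d$. In \eqref{eq:split}, let the parts of $\nu^{(i)}$ be the sizes of
the unmarked chains that start in degree $i$. Then $(\lambda;\nu)$ determines
$M$. Every pair $(\lambda;\nu)$ arises from a triple, whose dimension vector
is $\res_\ell(\lambda)+\sres_\ell(\nu)$.

Conversely, $M$ determines $\lambda$ by Lemma \ref{lem:unique}. In any Jordan
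basis, the number of chains of size at least $N$ that end in degree $j$ is
$\dim(V_j\cap\ker X\cap X^{N-1}V)$. So $M$ determines the sizes and degrees of
all the chains, and removing those of $M_\lambda$ leaves $\nu$.
\end{proof}

\begin{remark}
For $\mbf d=(n,\dots,n)$ this is \cite[Corollary 1.3]{BB}, with the shifted
residue computed one row at a time, as the proof given there requires. If one
used the contents of the whole diagram $\nu^{(i)}$ instead, the case $\ell=2$,
$n=1$ would have eight labels for six orbits.
\end{remark}

\subsection{Translating from other normal forms}

Finally, $\lambda$ can be read off from any Jordan basis, in particular from
the normal forms of \cite{AH,Joh,Tr}. Let $S$ be the set of pairs
$(a(s),b(s))$, where $s$ runs over the basis vectors that occur in $v$ with
non-zero coefficient. As in Lemma \ref{lem:unique},
\[
\beta(j)=\min\{b\mid (a,b)\in S,\ a\ge j\}.
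\]
Discard $(a,b)$ whenever $S$ contains a different pair $(a',b')$ with
$a'\ge a$ and $b'\le b$. This does not change the minima. Of any two remaining
pairs, one is strictly larger in both entries, so the remaining pairs form a
Frobenius partition. By Lemma \ref{lem:unique}, it is $\lambda$. For $\ell=1$,
this recovers the description by maximal elements in \cite{DP}.

\end{document}
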